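\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Crossing changes on knots with many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old question whether a connected sum of $n$ nontrivial knots needs at least $n$ crossing changes to untie. For arbitrary summands the best known lower bound is two. We prove an inequality that holds for arbitrary summands and any number of crossing changes. If the $j$th crossing arc visits the summands $\ell_j$ times, then $n \leq 6\sum \ell_j^{\theta}$, where $\theta<1$ is an absolute constant. Hence linearly many crossing changes are needed when the average summand is visited a bounded number of times. The original question amounts to removing the dependence on the $\ell_j$, and it remains open.
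\end{abstract}

\section{Introduction}

The unknotting number $u(K)$ of a knot $K$ is its distance from the unknot in the Gordian graph, whose edges record single crossing changes. Few measures of complexity force this distance to be large. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} showed that one crossing change can raise both bridge number and bridge distance as far as we like, even when we start from the unknot. The number of prime summands seems to be different, since Scharlemann \cite{Sch} proved that every composite knot has $u(K)\geq 2$. Does a sum of $n$ nontrivial knots always have $u(K)\geq n$? Does its unknotting number at least tend to infinity with $n$?

Both statements would follow from additivity of the unknotting number, but Brittenham and Hermiller \cite{BH1} have shown that additivity is false. The classical lower bounds help only when the summands reinforce each other, for example when their signatures have the same sign or their Alexander polynomials share a root. For general summands, such as slice knots with trivial Alexander polynomial, we know of no lower bound that grows with $n$.

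To describe the difficulty, choose disjoint balls $B_1,\dots,B_n$ in $S^3$, each meeting $K$ in a single knotted arc. We call them \defn{summing balls}. A crossing change is made along an arc $\alpha$ with endpoints on $K$ (see Definition \ref{Def: arcs}). A \defn{visit} of $\alpha$ is a component of $\alpha\cap(B_1\cup\dots\cup B_n)$, and $\ell(\alpha)$ is the number of visits. If arcs $\alpha_1,\dots,\alpha_u$ untie $K$, then every ball is visited, and so $n\leq \sum\ell(\alpha_j)$. This count leaves open the possibility that one arc threads all the balls and unties a summand at every visit. We show that a long arc is necessarily much less efficient.

\begin{theorem}\label{Main Theorem}
There is an absolute constant $\theta<1$ with the following property. Let $K$ be a knot with $n$ summing balls. If crossing changes along disjoint arcs $\alpha_1,\dots,\alpha_u$ turn $K$ into the unknot, then
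\[
n\leq 6\sum_{j=1}^u \ell(\alpha_j)^{\theta}.
\]
\end{theorem}

The proof gives $\theta=1-10^{-12}$, a value we have not tried to optimize. Nothing is assumed about the summands beyond their being nontrivial, and the arcs may be knotted and linked in any way.

\begin{corollary}\label{Cor: main}
In the situation of Theorem \ref{Main Theorem}:
\begin{enumerate}[(1)]
\item If the total number of visits is at most $wn$, where $w\geq 1$, then $u\geq n/(6w)^{1/(1-\theta)}$.
\item If each arc visits each ball at most $w$ times, then $u\geq n^{1-\theta}/(6w)$.
\item If $K\subset\R^3$ and the summing balls are convex, then in every diagram obtained by projecting $K$ orthogonally, at least $n^{1-\theta}/6$ crossings must be changed to obtain the unknot.
\end{enumerate}
\end{corollary}

This falls short of answering the two questions above. It does not exclude the possibility that a few very complicated arcs untie a great many summands. It does show that, in any family of examples with $u/n\to 0$, the average number of visits per summand grows at least like a power of $n/u$.

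The theorem follows from a statement about groups. A conjecture of Gordon (see \cite{Howie}) predicts that the number of elements needed to normally generate a free product of cyclic groups grows linearly with the number of factors. We prove a version in which each element is weighted by a sublinear function of its length.

\begin{theorem}\label{Group Theorem}
Let $P=P_1*\dots*P_n$, where each $P_i$ has a nontrivial finite quotient. If $r_1,\dots,r_k$ normally generate $P$, and $r_j$ is a product of $m_j$ elements of the factors, then $n\leq 3\sum_j m_j^{\theta}$.
\end{theorem}

No small cancellation hypothesis is placed on the $r_j$. We give each word a cost that is sublinear in its length and take a normally generating set of least cost. Minimality forces that set to satisfy a graded small cancellation condition, and so it can kill $P$ only by killing the factors one at a time.

\subsection{Notation, Terminology, and Conventions}

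Knots, arcs and balls are smooth or piecewise linear. The double cover of $S^3$ branched over $K$ is $\Sigma(K)$.

From Section \ref{Sec: killing} onward, all groups are quotients of one group with a fixed finite generating set $S$, and words are words in $S^{\pm1}$. The length of a word $W$ is $|W|$, and $W[a,b]$ is the subword consisting of its letters in positions $a+1,\dots,b$. For an element $g$ of a group $H$, we write $|g|$ for its word length, and we write $d$ for distance in the Cayley graph. A word is \defn{geodesic in $H$} if no shorter word represents the same element. A word that is geodesic in a quotient of $H$ is also geodesic in $H$.

We call $H$ \defn{$\delta$-hyperbolic} if geodesic triangles in its Cayley graph are $\delta$-slim. In that case each side of a geodesic quadrilateral lies in the $2\delta$-neighborhood of the other three. Two words $U$ and $U'$ are \defn{$D$-parallel in $H$} if $U'=YUZ$ in $H$ for some words $Y$ and $Z$ of length at most $D$.

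We fix the constants
\[
\mu=10^{-4},\qquad \eta=10^{-10},\qquad \Lambda=10^{13},\qquad \kappa=(1-\eta)\Lambda=\Lambda-1000,\qquad \theta=1-10^{-12}.
\]
They satisfy $\kappa\leq\Lambda^\theta$ and $2\Lambda^{1-\theta}\leq 3$.

\section{Crossing Changes}

We begin by passing from knots to groups.

\begin{definition}\label{Def: arcs}
A \defn{crossing arc} for $K$ is an embedded arc $\alpha$ that meets $K$ exactly in its endpoints. A small ball around $\alpha$ meets $K$ in a trivial two-string tangle. A \defn{crossing change along $\alpha$} pushes one string along $\alpha$ and through the other.
\end{definition}

The result depends on a framing of $\alpha$ and on a sign, neither of which will matter. By general position, any sequence of $u$ crossing changes can be performed simultaneously along $u$ disjoint crossing arcs. A crossing in a diagram corresponds to the vertical segment joining its two strands.

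\begin{lemma}\label{Knots to groups}
Suppose that $K$ has $n$ summing balls and is unknotted by crossing changes along $\alpha_1,\dots,\alpha_u$. Then a free product of $n$ groups, each with a nontrivial finite quotient, is normally generated by elements $r_1,\dots,r_u$, where $r_j$ is a product of at most $2\ell(\alpha_j)$ elements of the factors.
\end{lemma}

\begin{proof}
The arc $\alpha_j$ lifts to a closed curve $\widetilde\alpha_j$ in $\Sigma(K)$, and a ball around $\alpha_j$ lifts to a solid torus with core $\widetilde\alpha_j$. Let $X$ be the exterior of these solid tori. A crossing change reglues the corresponding solid torus \cite{Mont}, so some Dehn filling of $X$ is the branched double cover of the unknot, which is $S^3$. Killing the curves $\widetilde\alpha_j$ in $\pi_1\Sigma(K)$ gives the same group as killing all the peripheral subgroups in $\pi_1X$. That group is a quotient of $\pi_1S^3$. Hence the $\widetilde\alpha_j$ normally generate $\pi_1\Sigma(K)$.

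Let $K_i$ be the nontrivial knot determined by $B_i$. The preimage of $B_i$ is $\Sigma(K_i)$ with a ball removed. Collapsing everything outside these preimages to a point gives a surjection
\[
\pi_1\Sigma(K)\to\pi_1\Sigma(K_1)*\dots*\pi_1\Sigma(K_n).
\]
Each visit of $\alpha_j$ has at most two lifts. So the image of $\widetilde\alpha_j$ is conjugate to a product of at most $2\ell(\alpha_j)$ elements of the factors.

Finally, $\Sigma(K_i)$ is not $S^3$ by Waldhausen's theorem \cite{Wald}. By geometrization and \cite{Hempel}, its fundamental group is nontrivial and residually finite.
\end{proof}

\section{Killing Sets}\label{Sec: killing}

To prove Theorem \ref{Group Theorem} we may replace each $P_i$ by a quotient. So, from now on, each $P_i$ is a nontrivial finite simple group, possibly cyclic. Let $S$ be the set of nontrivial elements of the factors.

\begin{definition}
The \defn{level} of a nonempty word $R$ is the least integer $t\geq0$ with $|R|\leq\Lambda^t$. The \defn{cost} of a word of level $t$ is $\kappa^t$. A \defn{killing set} is a finite set of nonempty words that normally generates $P$. Its cost is the sum of the costs of its words.
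\end{definition}

The words of level $0$ are the single letters. Since $\kappa<\Lambda$, a long word is slightly cheaper than the pieces obtained by cutting it up. The difference is so slight that any substantial repetition makes cutting worthwhile.

Fix a killing set $\mc R$ of least cost and, among these, one of least total length. Let $\mc R_t$ be its set of words of level $t$, and let
\[
H_t=P/\langle\!\langle \mc R_0\cup\dots\cup\mc R_t\rangle\!\rangle .
\]
Then $H_t$ is trivial for large $t$. The group $H_0$ is the free product of those $P_i$ that contribute no letter to $\mc R_0$. We may replace any word of $\mc R$ by its inverse or by a cyclic permutation without affecting minimality.

\begin{lemma}[Exchange Lemma]\label{Exchange}
Let $t\geq1$ and $L=\Lambda^t$. Suppose that $e$ distinct words of $\mc R_t$, where $e\in\{1,2\}$, lie in the normal closure in $H_{t-1}$ of at most five words. Then the total length of the latter words exceeds $(e-3\eta)L$.
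\end{lemma}

\begin{proof}
Otherwise we can cut them into at most $(e-3\eta)\Lambda+5$ words of length at most $\Lambda^{t-1}$. Substituting these for the $e$ given words produces a killing set. It is cheaper than $\mc R$, because $\eta\Lambda>5$ gives
\[
\big((e-3\eta)\Lambda+5\big)\kappa^{t-1}<e(1-\eta)\Lambda\,\kappa^{t-1}=e\kappa^t. \qedhere
\]
\end{proof}

We regard the words of $\mc R_t$ as cyclic words. Two subwords of them are \defn{disjoint} if they lie in different words of $\mc R_t$, or in the same word without sharing a position.

\begin{lemma}\label{No repeats}
Let $t\geq 1$ and $L=\Lambda^t$.
\begin{enumerate}[(1)]
\item Every word of $\mc R_t$ has length greater than $0.99L$.
\item Every cyclic permutation of a word of $\mc R_t$, or of its inverse, is geodesic in $H_{t-1}$.
\item If $A$ and $B$ are disjoint subwords of length $4\eta L$, then $A$ is not $(\eta L/2)$-parallel in $H_{t-1}$ to $B$ or to $B^{-1}$.
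\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Lemma \ref{Exchange} applied to the word itself. If (2) failed, we could shorten or delete a word of $\mc R$ without raising the cost.

For (3), suppose that $B^{\pm1}=YAZ$ in $H_{t-1}$ with $|Y|,|Z|\leq\eta L/2$. Let $e\in\{1,2\}$ be the number of words of $\mc R_t$ that contain $A$ or $B$. Removing $A$ and $B$ from these cyclic words leaves two words $C_1$ and $C_2$. The $e$ words lie in the normal closure of $A,C_1,C_2,Y,Z$. These five words have total length at most $eL-4\eta L+\eta L$, contrary to Lemma \ref{Exchange}.
\end{proof}

\section{Small Cancellation}

\subsection{Background}

We use small cancellation theory over hyperbolic groups, in the form given by Olshanskii, Osin and Sapir \cite[Section 4]{OOS}. The important feature of their statement is that its constants do not depend on the group. A set of words is \defn{symmetrized} if it is closed under inversion and cyclic permutation.

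\begin{definition}
Let $\mc S$ be a symmetrized set of words and let $H$ be a group. An initial subword $U$ of a word $R\in\mc S$ is an \defn{$\eps$-piece} if there are a word $R'\in\mc S$, an initial subword $U'$ of $R'$, and words $Y,Z$ of length at most $\eps$, such that
\[
U'=YUZ\quad\text{and}\quad YRY^{-1}\neq R'\qquad\text{in }H.
\]
The set $\mc S$ satisfies $C(\eps,\mu,\rho)$ over $H$ if each $R\in\mc S$ is geodesic in $H$, has length at least $\rho$, and contains no $\eps$-piece of length at least $\mu|R|$.
\end{definition}

Let $H'$ be a quotient of $H$. We say that a path $A$ in the Cayley graph of $H'$ \defn{follows} a path $q$ if their initial points, and also their terminal points, can be joined by paths of length at most $\eps$ so that the label of the resulting quadrilateral is trivial in $H$. The labels of $A$ and $q$ are then $\eps$-parallel in $H$.

The next theorem is \cite[Lemma 4.6]{OOS}. Part (2) is stated there for van Kampen diagrams, and we have mapped the diagram into the Cayley graph.

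\begin{theorem}\label{OOS}
Let $H$ be $\delta$-hyperbolic, and let $\eps\geq2\delta$, $0<\mu\leq0.01$ and $\rho>10^6\eps/\mu$. Let $\mc S$ be a finite symmetrized set satisfying $C(\eps,\mu,\rho)$ over $H$, and put $H'=H/\langle\!\langle\mc S\rangle\!\rangle$.
\begin{enumerate}[(1)]
\item $H'$ is $\delta'$-hyperbolic, where $\delta'=4\max_{R\in\mc S}|R|$.
\item Let $q_1\cdots q_s$, with $s\leq4$, be a loop in the Cayley graph of $H'$. Suppose that the label of each $q_i$ is geodesic in $H$ and that the label of the loop is nontrivial in $H$. Then there is a loop $\Pi$, labelled by some $R\in\mc S$, containing non-overlapping arcs $A_1,\dots,A_s$ in this cyclic order, some of which may be absent. The arcs have total length greater than $(1-23\mu)|R|$, and each $A_i$ follows a subpath $q_i'$ of $q_i$.
\end{enumerate}
\end{theorem}

In part (2), the labels of $A_i$ and $q'_i$ are both geodesic in $H$. If $q_i$ is also geodesic in $H'$, then $q_i'$ is no longer than the route around the other side of $\Pi$. These two observations give
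\begin{equation}\label{Eq: arcs}
\big||A_i|-|q'_i|\big|\leq2\eps\qquad\text{and}\qquad |A_i|\leq |R|/2+2\eps .
\end{equation}

We also need to pass from parallel words to their subwords.

\begin{lemma}\label{Fellow}
Let $H$ be $(\eps/2)$-hyperbolic. Let $U$ and $U'$ be geodesic words with $U'=YUZ$ in $H$, where $|Y|,|Z|\leq\eps$. Then $d\big(YU[0,i],\,U'[0,i]\big)\leq5\eps$ for every $i\leq\min(|U|,|U'|)$. In particular, $U[a,b]$ and $U'[a,b]$ are $5\eps$-parallel whenever both are defined.
\end{lemma}

\begin{proof}
Since quadrilaterals are $\eps$-slim, the vertex $YU[0,i]$ is within $2\eps$ of some vertex $U'[0,i']$. Comparing distances from the two initial points gives $|i-i'|\leq3\eps$.
\end{proof}

\subsection{Good groups}

Lemma \ref{No repeats} rules out most pieces. It says nothing about a word that overlaps itself with a very small shift. Such an overlap comes from a nontrivial element that nearly fixes a long segment, and we need to know that the segment is then nearly a power of that element. We build this into an inductive hypothesis.

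\begin{definition}\label{Def: good}
A group $H$ is \defn{$L$-good} if it is nontrivial and $4L$-hyperbolic, and if the following holds for every $D$:
\begin{itemize}
\item[$(*)$] If $g\neq1$ and $w$ are elements with $|g|\leq D$ and $|w^{-1}gw|\leq D$, then the coset $\langle g\rangle w$ contains an element of length at most $10^4(D+L)$.
\end{itemize}
\end{definition}

An $L$-good group is $L'$-good for every $L'\geq L$.

\begin{lemma}\label{Base}
If $H_0$ is nontrivial, then it is $1$-good.
\end{lemma}

\begin{proof}
Apart from loops and repeated edges, the Cayley graph of $H_0$ is a tree of complete graphs, so it is $4$-hyperbolic. Let $T$ be the tree whose vertices are the elements of $H_0$ and the cosets of its factors, with an edge of length $1/2$ joining each element to each coset containing it. Distances between elements are the same in $T$ as in the Cayley graph, and edge stabilizers are trivial.

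The element $g$ in $(*)$ moves the vertices $1$ and $w$ a distance at most $D$. If $g$ is elliptic, then it has a single fixed point, which is within $D/2$ of both vertices. So $|w|\leq D$. Otherwise, both vertices are within $D/2$ of the axis of $g$, and the translation length is at most $D$. Then $d(g^j,w)\leq2D$ for some $j$.
\end{proof}

For the rest of this section and all of the next, fix $t\geq1$. Assume that $\mc R_t$ is nonempty and that $H_{t-1}$ is $\Lambda^{t-1}$-good. Write
\[
H=H_{t-1},\qquad H'=H_t,\qquad L=\Lambda^t,\qquad \eps=8L/\Lambda .
\]
Thus $H$ is $(\eps/2)$-hyperbolic and $10\eps\leq\eta L/2$. Let $\mc S$ be the symmetrized set generated by $\mc R_t$.

\begin{proposition}\label{Small cancellation}
The set $\mc S$ satisfies $C(\eps,\mu,L/2)$ over $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{No repeats}, the words of $\mc S$ are geodesic and long enough. Suppose that $U$ is an $\eps$-piece of $R$ with $|U|\geq\mu|R|$, and let $R',U',Y,Z$ be as in the definition. We may assume that $R\in\mc R_t$. Put $m=\mu L/2$ and $\lambda=4\eta L$. Since $|U'|\geq|U|-2\eps$, both $U$ and $U'$ have length at least $m$, and $m\geq3\lambda$. By Lemma \ref{Fellow} and Lemma \ref{No repeats}(3), it is enough to find an interval $[a,a+\lambda]\subset[0,m]$ for which $U[a,a+\lambda]$ and $U'[a,a+\lambda]$ occupy disjoint positions in the words of $\mc R_t$.

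If $R'$ comes from a word of $\mc R_t$ other than $R$, then any such interval will do.

Suppose next that $R'$ is a cyclic permutation of $R^{-1}$. There is then a number $c$ such that $U'[a,b]$ is the inverse of the subword of $R$ in position $[c-b,c-a]$ modulo $|R|$. This position meets $[a,b]$ only if $c\in[2a,2b]$ modulo $|R|$. Since $6\lambda<|R|$, one of the intervals $[0,\lambda]$ and $[2\lambda,3\lambda]$ will do.

Finally, suppose that $R'$ is the cyclic permutation of $R$ beginning at position $s$, where $|s|\leq|R|/2$. If $|s|\geq\lambda$, we use $[0,\lambda]$. Otherwise, after exchanging the roles of $R$ and $R'$ if necessary, we have $0\leq s<\lambda$. Let $X=R[0,s]$, so that $R'=X^{-1}RX$, and let $g\in H$ be the element $XY$. Since $YRY^{-1}\neq R'$, we have $g\neq1$.

Let $W=R[0,m]$. By Lemma \ref{Fellow}, the vertex $gW$ is within $5\eps$ of $XU'[0,m]=R[0,s+m]$, which is within $s$ of $W$. Hence $|g|$ and $|W^{-1}gW|$ are both at most $s+5\eps\leq5\eta L$. By $(*)$, we have $W=g^jV$ in $H$ for some $j$ and some word $V$ with
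\[
|V|\leq10^4(5\eta L+L/\Lambda)\leq 6\cdot10^{-6}L .
\]
So $R$ lies in the normal closure of $V$, of $R[m,|R|]$, and of a shortest word for $g$. The total length of these three words is at most
\[
6\cdot10^{-6}L+(L-5\cdot10^{-5}L)+5\eta L\leq(1-3\eta)L .
\]
This contradicts Lemma \ref{Exchange}.
\end{proof}

Since $L/2>10^6\eps/\mu$, Theorem \ref{OOS} applies.

\begin{corollary}\label{Survives}
The group $H'$ is nontrivial and $4L$-hyperbolic.
\end{corollary}

\begin{proof}
Hyperbolicity is Theorem \ref{OOS}(1). Suppose that a letter is nontrivial in $H$ but trivial in $H'$. By Theorem \ref{OOS}(2), an arc of length greater than $(1-23\mu)|R|$, for some $R\in\mc S$, follows a path of length at most one. Such an arc has length at most $1+2\eps$, which is absurd.
\end{proof}

\section{Parallel Geodesics}

It remains to establish $(*)$ for $H'$, with no loss in the constant. Throughout this section, paths and distances refer to the Cayley graph of $H'$. Put
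\[
\omega=25\mu L=0.0025L ,
\]
and note that $23\mu L+4\eps\leq\omega$.

Hyperbolicity only tells us that parallel geodesics stay within $8L$ of each other. We first show that from time to time they come much closer.

\begin{lemma}[Finding a rung]\label{Rung}
Let $p$ and $q$ be geodesics whose initial points are within $8L$ of each other and whose terminal points are within $8L$ of each other. If $|p|\geq2000L$, then $d(p,q)\leq\omega$.
\end{lemma}

\begin{proof}
Suppose that $d(p,q)>\omega$. Consider a quadrilateral $p_1zq_1^{-1}y$, where $p_1\subset p$ and $q_1\subset q$ are subpaths, $|p_1|>20L$, and $y$ and $z$ are geodesics of length at most $8L$. We claim that there is another such quadrilateral of subpaths in which one of $y,z$ is shorter by at least $L/4$, the other is unchanged, and $p_1$ is shorter by at most $16L$. Starting from $p$ and $q$, we could then apply the claim $65$ times, and $|y|+|z|$ would become negative.

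The label of the quadrilateral is nontrivial in $H$. For otherwise it lifts to a geodesic quadrilateral in the Cayley graph of $H$, where the midpoint of $p_1$ is far from $y$ and $z$ and hence within $\eps$ of $q_1$. So Theorem \ref{OOS}(2) gives a loop $\Pi$, labelled by some $R$, together with its arcs.

The loop $\Pi$ has diameter at most $L/2$, so it does not have arcs following both $y$ and $z$. By symmetry, assume that no arc follows $z$. If there were arcs following both $p_1$ and $q_1^{-1}$, then the gap between them on the side of $z$ would have length less than $23\mu L$. This would give $d(p,q)\leq23\mu L+2\eps\leq\omega$. By \eqref{Eq: arcs}, one arc alone is too short. So there are exactly two arcs. One follows a subpath $y'$ of $y$, and the other follows a subpath of $p_1$ or of $q_1^{-1}$. Again by \eqref{Eq: arcs}, each has length at least $0.49L$.

Say the second arc follows a subpath $p'$ of $p_1$; the other case is the same. Start at the initial point of $q_1$ and travel along $y$ to the beginning of $y'$. Cross to $\Pi$, travel along the gap between the two arcs to the end of the second arc, and cross to the end of $p'$. This route has length at most
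\[
|y|-|y'|+2\eps+23\mu L\leq|y|-L/4 .
\]
Replace $y$ by a geodesic with the same endpoints as the route, and shorten $p_1$ accordingly. The old and new initial points of $p_1$ are both within $8L$ of the initial point of $q_1$, so $p_1$ loses at most $16L$. This proves the claim.
\end{proof}

\begin{proposition}\label{Good step}
The group $H'$ is $L$-good.
\end{proposition}

\begin{proof}
By Corollary \ref{Survives}, we need only verify $(*)$. Let $g\neq1$ and $w$ be elements of $H'$ with $|g|\leq D$ and $|w^{-1}gw|\leq D$, where we may take $D$ to be an integer. These hypotheses are unchanged if we multiply $w$ on the left by a power of $g$. So assume that $w$ is a shortest element of $\langle g\rangle w$. Let $m=|w|$, and let $\gamma$ be a geodesic from $1$ to $w$, parametrized by $[0,m]$ and labelled by a word $W$. We must show that $m\leq10^4(D+L)$. Put $M=D+2009L$. We may assume that $m>2M$.

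The choice of $w$ prevents $g$ from sliding $\gamma$ along itself. Indeed, let $\Delta=d(g\gamma(a),\gamma(b))$. Then
\[
m\leq|gw|\leq b+\Delta+(m-a)\qquad\text{and}\qquad m\leq|g^{-1}w|\leq a+\Delta+(m-b).
\]
Hence, for all $a$ and $b$,
\begin{equation}\label{Eq: no slide}
|a-b|\leq d\big(g\gamma(a),\gamma(b)\big).
\end{equation}

The corresponding endpoints of $\gamma$ and $g\gamma$ are within $D$ of each other. So $\gamma(i)$ is within $8L$ of $g\gamma$ whenever $D+9L\leq i\leq m-D-9L$. Apply Lemma \ref{Rung} to $\gamma[D+9L,M]$ and the corresponding subpath of $g\gamma$. Together with \eqref{Eq: no slide}, it gives $b\leq M$ with $d(\gamma(b),g\gamma(b))\leq2\omega$. In the same way we find $b'\geq m-M$ with $d(\gamma(b'),g\gamma(b'))\leq2\omega$. Let $Y$ and $Z$ be the labels of geodesics from $\gamma(b)$ to $g\gamma(b)$ and from $\gamma(b')$ to $g\gamma(b')$. Let $W_2=W[b,b']$. Then $YW_2=W_2Z$ in $H'$.

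We claim that this equation already holds in $H$. If it does not, apply Theorem \ref{OOS}(2) to the quadrilateral formed by $\gamma[b,b']$, the reverse of $g\gamma[b,b']$, and the two short geodesics. An arc of $\Pi$ that follows a short side has length at most $2\omega+2\eps$. By \eqref{Eq: arcs}, there must therefore be an arc $A$ following some $\gamma[i,j]$ and an arc $B$ following the reverse of some $g\gamma[i',j']$, each of length at least
\[
(1/2-23\mu)|R|-4\omega-6\eps\geq0.48L .
\]
The part of $\Pi$ from the end of $B$ to the beginning of $A$ has length at most $23\mu L+2\omega+2\eps$. So $d(\gamma(i),g\gamma(i'))\leq3\omega$, and \eqref{Eq: no slide} gives $|i-i'|\leq3\omega$.

Let $x=\max(i,i')$. The word $W[x,x+4\eta L]$ is a subword of both $W[i,j]$ and $W[i',j']$. By Lemma \ref{Fellow}, it is $5\eps$-parallel in $H$ to a subword of the label of $A$, and also to a subword of the label of $B^{-1}$, each of length $4\eta L$. These two subwords occupy disjoint positions in $R$ and are $10\eps$-parallel. This contradicts Lemma \ref{No repeats}(3), and the claim follows.

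The word $Y$ represents a conjugate of $g$ in $H'$, so it is nontrivial in $H$. Applying $(*)$ in $H$, we obtain $W_2=Y^hV$ for some integer $h$ and some word $V$ with
\[
|V|\leq10^4(2\omega+L/\Lambda)\leq5000L .
\]
In $H'$ we then have $w=g^h\,W[0,b]\,V\,W[b',m]$. Since $w$ is shortest in its coset,
\[
m\leq2M+5000L=2D+9018L\leq10^4(D+L). \qedhere
\]
\end{proof}

\section{Proof of Main Theorem}

We first prove Theorem \ref{Group Theorem}. Suppose that $H_0$ is nontrivial. By Lemma \ref{Base}, it is $1$-good. Assume that $H_{t-1}$ is $\Lambda^{t-1}$-good. If $\mc R_t$ is empty, then $H_t=H_{t-1}$ is $\Lambda^t$-good. Otherwise $H_t$ is $\Lambda^t$-good by Proposition \ref{Good step}. By induction every $H_t$ is nontrivial, which is impossible because $\mc R$ is a killing set.

So $H_0$ is trivial, and $\mc R_0$ contains a letter from each factor. In particular, $\mc R$ has cost at least $n$, and therefore so does every killing set.

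Now let $r_1,\dots,r_k$ normally generate $P$. Consider a word of length $m\geq1$, and choose $t$ with $\Lambda^t\leq m<\Lambda^{t+1}$. We can cut the word into at most $2m/\Lambda^t$ words of level at most $t$. Their total cost is at most
\[
2m\,(\kappa/\Lambda)^t\leq2m\,\Lambda^{-(1-\theta)t}\leq2\Lambda^{1-\theta}m^\theta\leq3m^\theta .
\]
Doing this to each nontrivial $r_j$ produces a killing set of cost at most $3\sum m_j^\theta$. Hence $n\leq3\sum m_j^\theta$, which is Theorem \ref{Group Theorem}.

Combining this with Lemma \ref{Knots to groups} gives
\[
n\leq3\sum_j\big(2\ell(\alpha_j)\big)^\theta\leq6\sum_j\ell(\alpha_j)^\theta,
\]
which is Theorem \ref{Main Theorem}. \qed

\begin{proof}[Proof of Corollary \ref{Cor: main}]
For (1), concavity gives $n\leq6u^{1-\theta}(wn)^\theta$, and we solve for $u$. For (2), we have $\ell(\alpha_j)\leq wn$, so $n\leq6u(wn)^\theta$. For (3), the crossing arcs of the diagram are straight segments. Each meets a convex ball in a connected set, so (2) applies with $w=1$.
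\end{proof}

\begin{remark}
The proof of Lemma \ref{Knots to groups} uses only that the modification of $K$ lifts to a Dehn surgery. Theorem \ref{Main Theorem} therefore also holds for twisting two strands any number of times, for band moves, and for arbitrary rational tangle replacements.
\end{remark}

\section{Precedents}

Additivity of the unknotting number goes back to Wendt \cite{Wendt}, who also gave the lower bound from the homology of branched covers. Yang \cite{Yang} showed that a sum of $n$ copies of a knot with nontrivial Alexander polynomial has unknotting number at least $n$. The first counterexample to additivity is in \cite{BH1}, and smaller ones appear in \cite{BH2, DKT}. None of them violates the inequality $u(K)\geq n$. The analogous inequality for tunnel number is a theorem of Scharlemann and Schultens \cite{SS}.

The closest earlier approach to ours is that of Joseph, Klug, Ruppik and Schwartz \cite{JKRS}. They used one-relator quotients of free products of cyclic groups to prove an analogue of Scharlemann's theorem for $2$-knots whose summands have nontrivial determinants. Imori, Park and Taniguchi \cite{IPT} have used singular instantons to extend Scharlemann's theorem to certain band sums. On the group-theoretic side, Howie \cite{Howie} proved that a free product of three nontrivial cyclic groups is not normally generated by one element. Chen and Lodha \cite{CL} proved the same for a free product of two nontrivial left-orderable groups. These results about groups allow a relator of any length, but only one relator.

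Graded small cancellation theory is due to Olshanskii \cite{Ol}. The idea of choosing a minimal object, so that any long overlap would produce a smaller one, comes from Arzhantseva and Olshanskii \cite{AO}. Carrying control of nearly fixed segments through a sequence of quotients, as condition $(*)$ does, is modelled on the work of Delzant and Gromov \cite{DG} and Coulon \cite{Coulon} on Burnside groups. To our knowledge, the cost function and the resulting inequalities are new.

\section{Possible Extensions}

A more careful choice of constants would lower $\theta$, but our method cannot bring it to $0$. The Exchange Lemma replaces one or two relators by many shorter ones, and this may happen at every level. A bound independent of length would seem to need a way of shortening relators that does not increase their number. We expect the following weak form of Gordon's conjecture to hold.

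\begin{conjecture}
There is a function $f$ such that no free product of more than $f(k)$ nontrivial finite groups is normally generated by $k$ elements.
\end{conjecture}

By Lemma \ref{Knots to groups}, this would imply that the unknotting number of a sum of $n$ nontrivial knots tends to infinity with $n$.

We have also discarded some information. A crossing change lifts to a surgery of distance two, so it is the squares of the curves $\widetilde\alpha_j$ that normally generate the group. Using this fact may be the way to reach the sharp bound, beginning with the following special case.

\begin{conjecture}
If a knot with $n$ summing balls is unknotted by crossing changes along $u$ arcs, each of which visits each ball at most once, then $u\geq n$.
\end{conjecture}

\end{document}
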